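\documentclass[12pt]{article}
\usepackage{amsfonts, amssymb, amsmath}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}^n}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{A two-weight characterization for multilinear Mikhlin multipliers and their commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the $m$-linear Fourier multipliers on $\RR$ whose symbols satisfy Mikhlin's condition of order $s>(m-1)n/2$. We find all weights $v,w_1,\ldots,w_m$ for which these operators and all their iterated commutators with BMO functions map $L^{p_1}(w_1)\times\cdots\times L^{p_m}(w_m)$ into $L^p(v)$. The answer is an explicit condition of Muckenhoupt type, involving two scales and logarithmic bumps. The weights need not be related to one another, and no doubling or $A_\infty$ property is assumed. The range $p<1$ is included, and the necessary and sufficient conditions agree exactly, with no loss in $s$. The weighted multiplier theorem of Bui and Duong is a special case.
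\end{abstract}
\tableofcontents

\section{Introduction}

Multilinear Fourier multipliers were introduced by Coifman and Meyer \cite{CM}. If the symbol is smooth enough, they belong to the Calder\'on--Zygmund theory of \cite{GT}, and the natural weights for them and for their commutators are the multiple weights $A_{\vec P}$ of \cite{LOPTG}. With fewer derivatives, only some of these weights remain admissible. Bui and Duong \cite[Theorem 4.2]{BD} proved that a bilinear multiplier with $s$ derivatives, $n+1\le s\le 2n$, and its first order commutators are bounded for weights in $A_{\vec P/r_0}$, where $r_0=2n/s$. See \cite{FT,LS,Li} for other sufficient conditions. The purpose of this paper is to replace such conditions by a characterization.

For a bounded function $a$ on $\mathbb R^{mn}$ and Schwartz functions $f_j$, put
$$
T_a(\vec f)(x)=\int_{\mathbb R^{mn}}a(\xi)\prod_{j=1}^m\hat f_j(\xi_j)\,e^{2\pi ix\cdot(\xi_1+\cdots+\xi_m)}\,d\xi .
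$$
The Mikhlin class $\mathcal M^s$, $s>0$, consists of the symbols with
$$
\|a\|_s=\sup_{t>0}\|a(t\,\cdot)\|_{C^s(\{1/4<|\xi|<4\})}<\infty .
$$
For integer $s$ this means that $|\partial^\alpha a(\xi)|\le C|\xi|^{-|\alpha|}$ for $|\alpha|\le s$, which is the hypothesis of \cite{BD}. For other $s$, $C^s$ is the H\"older space. If $T$ is $m$-linear, write
$$
[b,T]_j(\vec f)=b\,T(\vec f)-T(f_1,\ldots,bf_j,\ldots,f_m).
$$
An \emph{iterated commutator of order $\kappa\ge0$} is an operator
$$
T^{\bb}=[b_\kappa,\ldots[b_1,T]_{j_1}\ldots]_{j_\kappa},\qquad b_i\in BMO,\quad 1\le j_i\le m .
$$
The commutator of order zero is $T$ itself.

Throughout the paper $m\ge1$, $1<p_1,\ldots,p_m<\infty$ and $1/p=\sum_{j=1}^m1/p_j$. The weights $v,w_1,\ldots,w_m$ are positive and finite almost everywhere. We assume only that
$$
\sigma_0=v,\qquad \sigma_j=w_j^{1-p_j'}\quad(1\le j\le m)
$$
are locally integrable. Set
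$$
\theta_0=\frac1p,\qquad \theta_j=\frac1{p_j'}\quad(1\le j\le m),\qquad \frac1{t_j}=\Big(\theta_j-\frac12\Big)_+\quad(0\le j\le m),
$$
and note that $\theta_0+\cdots+\theta_m=m$. Let $\DD_d(Q)$ be the partition of a cube $Q$ into $2^{dn}$ equal cubes. Our main result, Theorem \ref{main}, says that for $s>(m-1)n/2$ all the operators $T_a$, $a\in\mathcal M^s$, and all their iterated commutators are bounded from $\prod_jL^{p_j}(w_j)$ to $L^p(v)$ \emph{if and only if}, for every $N\geq 0$,
\begin{equation}\label{cond}
\prod_{j=0}^m\Big(\sum_{q\in\DD_d(Q)}\|\sigma_j\|_{L(\log L)^N,q}^{\theta_jt_j}\Big)^{1/t_j}\le C_N\,\frac{2^{ds}}{(1+d)^N}
\end{equation}
for all cubes $Q$ and all $d\ge0$. When $t_j=\infty$, the $j$th factor is read as $\max_q\|\sigma_j\|_{L(\log L)^N,q}^{\theta_j}$.

The gain over \cite{BD} is large even for simple weights. Take $m=2$, $p_1=p_2=2$ and $v=w_1=w_2=|x_1|^{2\alpha}$ with $0\le\alpha<1/2$. The condition of \cite{BD} requires $s>n(1+2\alpha)$, while (\ref{cond}) holds exactly when $s>n/2+2\alpha$.

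The characterization concerns commutators of all orders. For the operators alone, or for commutators up to a fixed order, our necessary and sufficient conditions differ by logarithmic bumps and a power of $1+d$. Remark \ref{limits} shows that the commutators cannot be dropped from the statement.

The paper is arranged as follows. Section 2 collects the facts that we need on maximal functions, square functions and weights. In Section 3 we prove a two-weight estimate for a class of localized multilinear operators and their commutators. In Section 4 we apply it to Fourier multipliers, prove the converse, and give some consequences.

\section{Maximal functions and weights}

Cubes are half-open, with sides parallel to the axes. We write $\ell(Q)$ for the side length, $\av f_Q$ for the mean of $f$ on $Q$, and $\DD_{\le d}(Q)=\bigcup_{i=0}^d\DD_i(Q)$. A dyadic lattice is a nested family of tilings of $\RR$ by cubes of side $2^k$, $k\in\mathbb Z$. The uncentered maximal operator over cubes is denoted by $M$.

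\subsection{Orlicz averages and maximal operators}

For an integer $N\ge0$ let $\Phi_N(t)=t\log^N(e+t)$ and
$$
\|\sigma\|_{N,Q}=\|\sigma\|_{L(\log L)^N,Q}=\inf\{\tau>0:\av{\Phi_N(\sigma/\tau)}_Q\le1\}.
$$
This quantity increases with $N$, and $\|\sigma\|_{0,Q}=\av\sigma_Q$.

\begin{lem}\label{orl}
\begin{enumerate}[(a)]
\item If $Q$ is partitioned into cubes $q$, then $\|\sigma\|_{N,Q}\le\max_q\|\sigma\|_{N,q}$.
\item If $A\ge1$ and $q_i\subset Q$ are disjoint cubes with $\|\sigma\|_{N,q_i}>A\|\sigma\|_{N,Q}$, then $\sum|q_i|\le|Q|/A$. In particular, $\|\sigma\|_{N,q}\le\frac{|Q|}{|q|}\|\sigma\|_{N,Q}$ for $q\subset Q$.
\item $\|\sigma\|_{N,Q}\le\av{\sigma\log^N(e+\sigma/\av\sigma_Q)}_Q$.
\end{enumerate}
\end{lem}
\emph{Proof:} Part (a) follows from the definition. For (b), put $\tau=\|\sigma\|_{N,Q}$ and sum the inequalities $|q_i|\le\int_{q_i}\Phi_N(\sigma/A\tau)\le A^{-1}\int_{q_i}\Phi_N(\sigma/\tau)$. For (c), the right-hand side $\tau$ is at least $\av\sigma_Q$, and so $\av{\Phi_N(\sigma/\tau)}_Q\le1$. \qed

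For $1<r<\infty$ let $\mathfrak M_r$ be the Orlicz maximal operator of a Young function comparable to $t^r\log^{-2}(e+t)$. By P\'erez's theorem \cite{P}, it is bounded on $L^r(\RR)$.

\begin{lem}\label{holder}
Let $N\ge(\kappa+2)r'$ and $L\ge1$. Let $B$ be a product of at most $\kappa$ functions $b_i-c_i$, where $\|b_i\|_{BMO}\le1$ and $|\av{b_i}_Q-c_i|\le L$. Then
$$
\av{|Bg|\sigma^{1/r'}}_Q\lesssim L^\kappa\|\sigma\|_{N,Q}^{1/r'}\inf_Q\mathfrak M_rg,\qquad
\av{|B|\sigma}_Q\lesssim L^\kappa\|\sigma\|_{N,Q}.
$$
\end{lem}
\emph{Proof:} The John--Nirenberg inequality gives $\|b_i-c_i\|_{\exp L,Q}\lesssim L$. O'Neil's H\"older inequality \cite{ON} bounds the mean of a product by the product of the Orlicz averages, provided that the product of the inverse Young functions is $O(t)$ for large $t$. In the two cases this product is at most a multiple of
$$
(\log t)^\kappa\cdot t^{1/r}(\log t)^{2/r}\cdot t^{1/r'}(\log t)^{-N/r'}\quad\text{and}\quad(\log t)^\kappa\cdot t(\log t)^{-N},
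$$
respectively. Both are $O(t)$. \qed

\subsection{A square function estimate}

Fix a finite set $\Psi$ of smooth functions with integral zero, supported in $[-1,1]^n$. Write $\psi_h=h^{-n}\psi(\cdot/h)$ and
$$
S_q(f)=\Big(\sum_{\psi\in\Psi}\av{|\psi_{\ell(q)}*f|^2}_q\Big)^{1/2}.
$$
This number depends only on $f1_{3q}$, and $S_q(f)\lesssim\av{|f|}_{3q}$. The next lemma is a form of the size estimate of time-frequency analysis; compare \cite[Chapter 2]{MS}.

\begin{lem}\label{size}
If $\mathcal Q$ is a finite family of dyadic subcubes of $Q$, then
$$
\sum_{q\in\mathcal Q}|q|\,S_q(f)^2\lesssim|Q|\max_{q\in\mathcal Q}\av{|f|}_{3q}^2 .
$$
\end{lem}
\emph{Proof:} Assume that the maximum is $1$. The square function $(\sum_qS_q(f)^21_q)^{1/2}$ is bounded on $L^2$ by Plancherel's theorem. Its Hilbert space valued kernel satisfies H\"ormander's condition in the variable of integration, so it is of weak type $(1,1)$.

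For $q_0\in\mathcal Q$ put $G_{q_0}=\sum_{q\in\mathcal Q,\,q\subset q_0}S_q(f)^21_q$. Applying the weak type estimate to $f1_{3q_0}$, we get $|\{G_{q_0}>C\}|\le|q_0|/2$ for a fixed $C$. Let $q'$ run over the maximal cubes of $\mathcal Q$ in $q_0$ for which $\sum_{q\in\mathcal Q,\,q'\subset q\subset q_0}S_q(f)^2>C$. Then
$$
\sum|q'|\le|q_0|/2,\qquad \int G_{q_0}\le C|q_0|+\sum\int G_{q'} .
$$
Hence $K=\max_{q_0}\av{G_{q_0}}_{q_0}$ satisfies $K\le C+K/2$. It remains to sum over the maximal cubes of $\mathcal Q$. \qed

\subsection{Multiple weights}

\begin{defn}
For a finite family $\EE$ of cubes and integers $d,N\ge0$, set
$$
V_j(\EE)=\big\|(\|\sigma_j\|_{N,q}^{\theta_j})_{q\in\EE}\big\|_{\ell^{t_j}},\qquad
\beta_{d,N}=\sup_Q\prod_{j=0}^mV_j(\DD_d(Q)).
$$
\end{defn}

The numbers $\beta_{d,N}$ increase with $N$ and, by Lemma \ref{orl}(a), with $d$. Condition (\ref{cond}) reads $\beta_{d,N}\le C_N2^{ds}(1+d)^{-N}$.

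\begin{rem}\label{AP}
{\rm Let $v=v_{\vec w}=\prod_jw_j^{p/p_j}$. Then $\beta_{0,0}<\infty$ is the definition of $\vec w\in A_{\vec P}$, where $\vec P=(p_1,\ldots,p_m)$. We recall two facts from \cite{LOPTG}. If $\vec w\in A_{\vec P}$, then $\sigma_0,\ldots,\sigma_m\in A_\infty$, and $\vec w\in A_{\vec P/r}$ for some $r>1$. By the first fact and the reverse H\"older inequality, $\beta_{d,N}\approx\beta_{d,0}$ uniformly in $d$ for such weights.}
\end{rem}

\section{Main results}

\subsection{Weighted estimates for multilinear operators and their commutators}

Fix a dyadic lattice and an integer $d\ge0$. For a cube $R$ put
$$
Y_R(f)=\Big(\sum_{q\in\DD_d(R)}S_q(f)^2\Big)^{1/2},\qquad
X_R(f)=\av{|f|}_{3R}+\Big(\sum_{q\in\DD_{\le d}(R)}S_q(f)^2\Big)^{1/2}.
$$
Thus $Y_R\le X_R$. We consider $m$-linear operators $T=\sum_{R\in\mathcal R}T_R$, where $\mathcal R$ is a finite subset of the lattice and the following two conditions hold.

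\begin{enumerate}
\item[\textbf{(A1)}] $T_R$ has a bounded kernel supported in $R^{m+1}$.
\item[\textbf{(A2)}] There is a two-element set $J\subset\{0,\ldots,m\}$ such that, for all $R\in\mathcal R$ and all locally integrable $f_0,\ldots,f_m$,
$$
\Big|\int T_R(\vec f)f_0\Big|\le 2^{-dn}|R|\prod_{j\in J}Y_R(f_j)\prod_{j\notin J}X_R(f_j).
$$
\end{enumerate}

\begin{thm}\label{model}
Let $T$ satisfy (A1) and (A2), let $\kappa\ge0$, and let $N\ge(\kappa+2)\max_j\theta_j^{-1}$. Put
$$
\beta=\beta_{d+2,N}+2^{dn(m-1)/2}\beta_{0,N}.
$$
Then every commutator of order $\kappa$ satisfies
$$
\|T^{\bb}(\vec f)\|_{L^p(v)}\le C(1+d)^C\beta\prod_{i=1}^\kappa\|b_i\|_{BMO}\prod_{j=1}^m\|f_j\|_{L^{p_j}(w_j)}
$$
for all $f_j\in L_c^\infty$. The constant $C$ depends only on $n,m,\vec P,\kappa,N$ and $\Psi$.
\end{thm}

The proof uses a stopping time as in sparse domination, where the constant $\av b_Q$ is subtracted from $b$ on each stopping cube as in \cite{LOR}. However, we do not pass to a sparse form. We separate the cubes $R$ according to whether a stopping cube occurs within $d$ generations below $R$. If none occurs, the term $d=0$ of the weight condition suffices. The other cubes satisfy a packing condition with constant $2^{dn}$, and this is exactly compensated by the factor $2^{-dn}$ in (A2).

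\subsection{Proof of Theorem \ref{model}}

We write $\lessapprox$ for an inequality that holds up to a factor $C(1+d)^C$. We may assume that $\beta<\infty$, that $\|b_i\|_{BMO}\le1$, and that the norms of the $f_j$ are finite and nonzero.

If $p\le1$, let $I=\{1,\ldots,m\}$. If $p>1$, we argue by duality. In that case let $I=\{0,\ldots,m\}$, $p_0=p'$ and $w_0=v^{1-p'}$, and fix a nonzero $f_0\in L_c^\infty\cap L^{p_0}(w_0)$. In both cases $\theta_j=1/p_j'$ and $\sigma_j^{\theta_j}=w_j^{-1/p_j}$ for $j\in I$. Define
$$
\gamma_j(q)=\av{\mathfrak M_{p_j}(f_jw_j^{1/p_j})}_q\quad(j\in I),\qquad \rho_j(q)=\|\sigma_j\|_{N,3q}\quad(0\le j\le m).
$$

\emph{Step 1: Stopping cubes.} The \emph{children} of a dyadic cube $Q$ are the maximal dyadic cubes $P\subset Q$ such that, for some $j$ or $i$,
$$
\gamma_j(P)>A\gamma_j(Q),\quad\text{or}\quad\rho_j(P)>A\rho_j(Q),\quad\text{or}\quad\av{|b_i-\av{b_i}_Q|}_P>A .
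$$
For a large constant $A$ their total measure is at most $|Q|/2$. For the first and third conditions this is the dyadic maximal theorem. For the second, apply Vitali's covering lemma to the cubes $3P\subset3Q$, and then Lemma \ref{orl}(b).

Start from the maximal cubes of $\mathcal R$ and take children repeatedly. This gives a family $\mathcal S$ with $\sum_{Q\in\mathcal S,\,Q\subset Q'}|Q|\le2|Q'|$ for every dyadic $Q'$. For $Q\in\mathcal S$, let $\mathcal R(Q)$ consist of the cubes $R\in\mathcal R$ contained in $Q$ but in no child of $Q$. These sets partition $\mathcal R$. Put
$$
\mathcal Q(Q)=\bigcup_{R\in\mathcal R(Q)}\DD_{\le d}(R).
$$
Call $q\in\mathcal Q(Q)$ \emph{new} if it is contained in a child $P$ of $Q$, and \emph{old} otherwise. A new cube lies in $\DD_{\le d}(P)$. An old cube satisfies $\gamma_j(q)\le A\gamma_j(Q)$ and $\rho_j(q)\le A\rho_j(Q)$. For $j\in I$ set
$$
E_j(Q)=|Q|\gamma_j(Q)^{p_j}+\sum_{q\text{ new}}|q|\gamma_j(q)^{p_j}.
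$$
For each dyadic $Q'$,
$$
\sum_{P\in\mathcal S}\ \sum_{q\in\DD_{\le d}(P),\,q\subset Q'}|q|\le(d+1)(d+2)|Q'|,
$$
because at most $d$ cubes $P\supsetneq Q'$ contribute. The dyadic Carleson embedding theorem and the boundedness of $\mathfrak M_{p_j}$ now give
\begin{equation}\label{Esum}
\sum_{Q\in\mathcal S}E_j(Q)\lessapprox\|f_j\|_{L^{p_j}(w_j)}^{p_j}.
\end{equation}

\emph{Step 2: Reduction to one stopping cube.} Fix $Q\in\mathcal S$. A commutator does not change when constants are subtracted from the $b_i$. Hence $\sum_{R\in\mathcal R(Q)}T_R^{\bb}(\vec f)$ is a sum of $2^\kappa$ terms
$$
\pm B_0\sum_{R\in\mathcal R(Q)}T_R(F_1,\ldots,F_m),
$$
where $F_j=B_jf_j$ for $j\in I$, and each $B_j$ is a product of at most $\kappa$ of the functions $b_i-\av{b_i}_Q$. We shall prove that
\begin{align}
\sum_{R\in\mathcal R(Q)}\Big|\int T_R(\vec F)F_0\Big|&\lessapprox\beta\prod_{j=0}^mE_j(Q)^{1/p_j}&&\text{if }p>1,\label{goal1}\\
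\Big\|B_0\sum_{R\in\mathcal R(Q)}T_R(\vec F)\Big\|_{L^p(v)}&\lessapprox\beta\prod_{j=1}^mE_j(Q)^{1/p_j}&&\text{if }p\le1.\label{goal2}
\end{align}
The theorem follows by summing (\ref{goal1}), or the $p$th power of (\ref{goal2}), over $Q\in\mathcal S$, and using H\"older's inequality and (\ref{Esum}).

For $R\in\mathcal R(Q)$ we have $|\av{b_i}_R-\av{b_i}_Q|\le A$. Thus $|\av{b_i}_{3q}-\av{b_i}_Q|\lesssim1+d$ for $q\in\mathcal Q(Q)$. Lemma \ref{holder} gives, for these $q$,
\begin{equation}\label{avg}
\av{|F_j|}_{3q}\lessapprox\gamma_j(q)\rho_j(q)^{\theta_j}\quad(j\in I),\qquad \av{(1+|B_0|)v}_{3q}\lessapprox\rho_0(q).
\end{equation}
Call $R\in\mathcal R(Q)$ \emph{flat} if all the cubes of $\DD_{\le d}(R)$ are old. Let $\mathcal F$ be the set of the other cubes of $\mathcal R(Q)$.

\emph{Step 3: The flat cubes.} Let $G_0,\ldots,G_m$ be locally integrable, and put $\mu_j=\max_{q\text{ old}}\av{|G_j|}_{3q}$. If $R$ is flat, then $X_R(G_j)\lesssim2^{dn/2}\mu_j$. By Lemma \ref{size},
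$$
\sum_{R\text{ flat}}2^{-dn}|R|\,Y_R(G_j)^2\le\sum_{q\text{ old}}|q|S_q(G_j)^2\lesssim|Q|\mu_j^2 .
$$
So (A2) and the Cauchy--Schwarz inequality give
\begin{equation}\label{flat}
\sum_{R\text{ flat}}\Big|\int T_R(\vec G)G_0\Big|\lesssim2^{dn(m-1)/2}|Q|\prod_{j=0}^m\mu_j .
\end{equation}
If $p>1$, take $G_j=F_j$. By (\ref{avg}), $\mu_j\lessapprox\gamma_j(Q)\rho_j(Q)^{\theta_j}$. Since $\prod_{j=0}^m\rho_j(Q)^{\theta_j}\le\beta_{0,N}$, the flat cubes satisfy (\ref{goal1}).

If $p\le1$, let $U=B_0\sum_{R\text{ flat}}T_R(\vec F)$, which is supported in $Q$. Take $G_j=F_j$ for $j\ge1$ and $G_0=B_0v\,\overline{\operatorname{sgn}U}$. Then $\mu_0\lessapprox\rho_0(Q)$, and (\ref{flat}) bounds $\int|U|v$. As $v(Q)\lesssim|Q|\rho_0(Q)$, we obtain
$$
\|U\|_{L^p(v)}\le v(Q)^{\frac1p-1}\int|U|v\lessapprox2^{dn(m-1)/2}|Q|^{1/p}\rho_0(Q)^{\theta_0}\prod_{j=1}^m\gamma_j(Q)\rho_j(Q)^{\theta_j}.
$$
Hence the flat cubes satisfy (\ref{goal2}).

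\emph{Step 4: Two estimates for the remaining cubes.} Write $\omega_R=2^{-dn}|R|$. For every dyadic cube $q$,
\begin{equation}\label{anc}
\sum_{R:\ q\in\DD_{\le d}(R)}\omega_R\le2|q|.
\end{equation}
If $R\in\mathcal F$, then $\DD_{\le d}(R)$ contains a child of $Q$. Therefore
\begin{equation}\label{pack}
\sum_{R\in\mathcal F}\omega_R\le|Q|.
\end{equation}
Put $C_0=2mn$ and choose $L$ with $L\min_j\theta_j\ge(m+1)C_0$. Define
$$
\tilde\rho_j(q)=\rho_j(q)+2^{-Ld}\rho_j(Q),\qquad W_j(R)=\big\|(\tilde\rho_j(q)^{\theta_j})_{q\in\DD_{\le d}(R)}\big\|_{\ell^{t_j}}.
$$
The added term keeps $\tilde\rho_j$ within $O(1+d)$ dyadic levels on the old cubes; this takes the place of an $A_\infty$ hypothesis. Our first estimate is
\begin{equation}\label{W}
\prod_{j=0}^mW_j(R)\lessapprox\beta\qquad(R\in\mathcal F).
\end{equation}

To prove it, let $W_j^0(R)$ be defined like $W_j(R)$, with $\rho_j$ in place of $\tilde\rho_j$. Let $R^*\supset3R$ be a cube of side $4\ell(R)$ sharing a corner with $3R$. For $q\in\DD_{\le d}(R)$, the cube $3q$ is a union of cubes of $\DD_{d+2}(R^*)$. Each of the latter lies in at most $3^n(d+1)$ of the cubes $3q$. Lemma \ref{orl}(a) gives $W_j^0(R)\lessapprox V_j(\DD_{d+2}(R^*))$, and so $\prod_jW_j^0(R)\lessapprox\beta_{d+2,N}$.

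By Lemma \ref{orl}(b), $\rho_j(q)\le2^{dn}\rho_j(R)\le A2^{dn}\rho_j(Q)$. Since $1/t_j\le\theta_j\le m$, it follows that
$$
W_j^0(R)\lesssim2^{C_0d}\rho_j(Q)^{\theta_j},\qquad W_j(R)\lesssim W_j^0(R)+2^{(C_0-L\theta_j)d}\rho_j(Q)^{\theta_j}.
$$
Multiply the last inequalities over $j$ and expand. By the choice of $L$, every term other than $\prod_jW_j^0(R)$ is $O(\beta_{0,N})$. This proves (\ref{W}).

Our second estimate is
\begin{equation}\label{emb}
\sum_{R\in\mathcal F}\omega_R\Big(\frac{X_R(F_j)}{W_j(R)}\Big)^{p_j}\lessapprox E_j(Q)\qquad(j\in I).
\end{equation}
Drop the index $j$, and write $r=p_j$ and $u=\max(2,r)$, so that $1/2=1/u+1/t$. Put $c_q=S_q(F)/\tilde\rho(q)^\theta$. By (\ref{avg}), $c_q\lessapprox\gamma(q)$. Split the old cubes into $O(1+d)$ classes, on each of which $\tilde\rho(q)$ is comparable to a constant $\tau$. On such a class $\av{|F|}_{3q}\lessapprox\gamma(Q)\tau^\theta$. Applying Lemma \ref{size} to each class, we find
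\begin{equation}\label{oldsq}
\sum_{q\text{ old}}|q|c_q^2\lessapprox|Q|\gamma(Q)^2 .
\end{equation}
By H\"older's inequality, (\ref{avg}) and $W(R)\ge\rho(R)^\theta$,
$$
\frac{X_R(F)}{W(R)}\lessapprox\gamma(Q)+\Big(\sum_{\substack{q\in\DD_{\le d}(R)\\ q\text{ new}}}c_q^u\Big)^{1/u}+\Big(\sum_{\substack{q\in\DD_{\le d}(R)\\ q\text{ old}}}c_q^u\Big)^{1/u}.
$$
We estimate the contributions of these three terms to (\ref{emb}). The first is at most $|Q|\gamma(Q)^r$, by (\ref{pack}). Since $u\ge r$, the second is at most $2\sum_{q\text{ new}}|q|c_q^r\lessapprox E(Q)$, by (\ref{anc}). If $r\ge2$, the third is at most
$$
2\sum_{q\text{ old}}|q|c_q^r\lessapprox\gamma(Q)^{r-2}\sum_{q\text{ old}}|q|c_q^2 .
$$
If $r<2$, H\"older's inequality and (\ref{anc}) bound it by
$$
\Big(\sum_{R\in\mathcal F}\omega_R\Big)^{1-r/2}\Big(2\sum_{q\text{ old}}|q|c_q^2\Big)^{r/2}.
$$
In both cases (\ref{oldsq}) and (\ref{pack}) show that it is $\lessapprox|Q|\gamma(Q)^r$. This proves (\ref{emb}).

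\emph{Step 5: Conclusion.} If $p>1$, then (A2) and (\ref{W}) give
$$
\Big|\int T_R(\vec F)F_0\Big|\lessapprox\beta\,\omega_R\prod_{j=0}^m\frac{X_R(F_j)}{W_j(R)}\qquad(R\in\mathcal F).
$$
H\"older's inequality and (\ref{emb}) then give (\ref{goal1}) for the cubes of $\mathcal F$.

Let $p\le1$. If $g$ is supported in $R$, the argument used for $W_j^0$ shows that $X_R(g)\lessapprox(\sum_{q\in\DD_d(R)}\av{|g|}_q^2)^{1/2}$. The cubes of $\DD_d(R)$ have measure $\omega_R$. So (A2) and duality give
$$
\Big(\sum_{q\in\DD_d(R)}\|T_R(\vec F)\|_{L^\infty(q)}^2\Big)^{1/2}\lessapprox\prod_{j=1}^mX_R(F_j).
$$
Using (\ref{avg}), $|B_0|^p\le1+|B_0|$, H\"older's inequality with $1/p=1/2+1/t_0$, and (\ref{W}), we obtain
\begin{align*}
\|B_0T_R(\vec F)\|_{L^p(v)}^p&\lessapprox\omega_R\sum_{q\in\DD_d(R)}\|T_R(\vec F)\|_{L^\infty(q)}^p\,\rho_0(q)\\
&\lessapprox\omega_RW_0(R)^p\prod_{j=1}^mX_R(F_j)^p\lessapprox\beta^p\omega_R\prod_{j=1}^m\Big(\frac{X_R(F_j)}{W_j(R)}\Big)^p .
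\end{align*}
Sum over $R\in\mathcal F$, and apply H\"older's inequality and (\ref{emb}). This gives (\ref{goal2}), and the theorem is proved. \qed

\section{Application to multilinear Fourier multipliers}

In the linear case, weighted estimates for multipliers of limited smoothness go back to Kurtz and Wheeden \cite{KW}. Power weights on the line were studied in \cite{MWY}, and sufficient two-weight conditions were given in \cite{FHL}. In the multilinear case, Tomita \cite{T} and Grafakos and Si \cite{GS} obtained unweighted bounds with $s>mn/2$. Grafakos, He and Honz\'ik \cite{GHH} lowered the bilinear threshold to $n/2$ in the local $L^2$ range.

The weighted theorem of \cite{BD} was extended to symbols in local Sobolev spaces by Li and Sun \cite{LS}, and K.~Li \cite{Li} proved a corresponding sparse bound. Fujita and Tomita \cite{FT} treated Muckenhoupt weights $w_j$ under Sobolev conditions. General multi-scale sparse theorems are given in \cite{BRS} and, for multilinear operators, in \cite{CDY}. We work with the Mikhlin class of \cite{BD}, and make no claim about the larger Sobolev classes.

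The closest two-weight result known to us is that of Lerner, Ombrosi and Rivera-R\'ios \cite{LOR}. For a linear Calder\'on--Zygmund operator, they proved that logarithmic bumps are sufficient for the iterated commutators. Under doubling and non-degeneracy assumptions, they also proved that a bump growing with the order is necessary. The idea of detecting bumps by commutators comes from there. Local $L^2$ estimates and counterexamples with random signs are familiar from the theory of multilinear $S_{0,0}$ symbols; see \cite{KMT}. Comparisons between averages of a weight over distant cubes also underlie the $A_p$-dimensions of \cite{BHYY}.

We shall see that, for $s>(m-1)n/2$ and $a\in\mathcal M^s$, the operator $T_a$ extends boundedly from $L^{2m}\times\cdots\times L^{2m}$ to $L^2$. Thus $T_a^{\bb}(\vec f)\in L^1_{loc}$ is defined for $f_j\in L_c^\infty$. Weighted boundedness refers to such functions.

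\begin{thm}\label{main}
Let $s>(m-1)n/2$. The following statements are equivalent.
\begin{enumerate}[(i)]
\item For every $a\in\mathcal M^s$, the operator $T_a$ and all its iterated commutators are bounded from $L^{p_1}(w_1)\times\cdots\times L^{p_m}(w_m)$ to $L^p(v)$.
\item For every $\kappa\ge0$ there is $C_\kappa$ such that, for all $a\in\mathcal M^s$ and all commutators of order $\kappa$,
$$
\|T_a^{\bb}(\vec f)\|_{L^p(v)}\le C_\kappa\|a\|_s\prod_{i=1}^\kappa\|b_i\|_{BMO}\prod_{j=1}^m\|f_j\|_{L^{p_j}(w_j)} .
$$
\item For every $N\ge0$, $\ \sup_{d\ge0}\,(1+d)^N2^{-ds}\beta_{d,N}<\infty$.
\end{enumerate}
Moreover, for a given $\kappa$, the estimate in (ii) follows from the condition in (iii) for a single $N=N(\kappa,n,m,\vec P)$. The estimate in (ii) for $\kappa=0$ alone implies $\beta_{d,0}\lesssim2^{ds}$.
\end{thm}

We prepare the proof with two propositions. The first reduces a multiplier to the operators of Section 3. Choose $\zeta\in C_c^\infty(\{1/2<|\xi|<2\})$ with $\sum_{k\in\mathbb Z}\zeta(2^{-k}\xi)=1$ for $\xi\ne0$, and put $a^{(K)}=a\sum_{|k|\le K}\zeta(2^{-k}\cdot)$.

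\begin{prop}\label{decomp}
Let $\|a\|_s\le1$. There are a finite set $\Psi$ and constants $C,C'$, independent of $a$ and $K$, such that
$$
T_{a^{(K)}}=C\sum_{d\ge0}2^{-ds}(1+d)^{m/2}\sum_{l=1}^{C'}T^{d,l}.
$$
Here each $T^{d,l}$ is a sum of operators $T_R$ over the cubes of finitely many generations of one dyadic lattice, and these satisfy (A1) and (A2) with parameter $d$. The corresponding sum of kernels is locally finite.
\end{prop}
\emph{Proof:} Write $\xi_0=-(\xi_1+\cdots+\xi_m)$. Choose an even function $\varphi\in C_c^\infty([-\frac18,\frac18]^n)$ with integral $1$ and with $\hat\varphi\neq0$ on the closed ball of radius $2\sqrt m$. For a two-element set $J\subset\{0,\ldots,m\}$, let $\varphi^{J,j}=\Delta\varphi$ if $j\in J$, and $\varphi^{J,j}=\varphi$ otherwise. The function
$$
\Pi(\xi)=\sum_J\prod_{j=0}^m\widehat{\varphi^{J,j}}(\xi_j)=16\pi^4\prod_{j=0}^m\hat\varphi(\xi_j)\sum_{0\le i<j\le m}|\xi_i|^2|\xi_j|^2
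$$
does not vanish on the support of $\zeta$, because at least two of $\xi_0,\ldots,\xi_m$ are nonzero there. Hence $a^k=a(2^k\cdot)\zeta/\Pi$ is bounded in $C^s(\mathbb R^{mn})$ uniformly in $k$.

A Littlewood--Paley decomposition of the function $a^k$ gives $a^k=\sum_{d\ge0}a^{k,d}$ with $\|a^{k,d}\|_\infty\lesssim2^{-ds}$. The inverse Fourier transform of $a^{k,d}$ is supported in $\{|y|_\infty\le2^{d-3}\}$ and, for $d\ge1$, in $\{|y|\ge c2^d\}$. With $h=2^{-k}$, the operator with symbol $a\zeta(h\,\cdot)$ is
\begin{equation}\label{pieces}
\sum_J\sum_{d\ge0}\varphi^{J,0}_h*T_{a^{k,d}(h\cdot)}\big(\varphi^{J,1}_h*f_1,\ldots,\varphi^{J,m}_h*f_m\big).
\end{equation}

We use the $3^n$ dyadic lattices
$$
\{2^i([0,1)^n+z+(-1)^ie):i\in\mathbb Z,\ z\in\mathbb Z^n\},\qquad e\in\{0,\tfrac13,\tfrac23\}^n;
$$
compare \cite{LN}. As $R$ runs over the cubes of side $2^dh$ in all these lattices, the cubes $\frac13R$ tile $\RR$. Take a smooth partition of unity $\eta_R$ with supports in $\frac12R$, and smooth functions $\chi_R$ supported in $R$ and equal to $1$ on $\frac34R$. Their derivatives of order $\alpha$ can be taken to be $O(\ell(R)^{-|\alpha|})$. For fixed $J$ and $d$, the term in (\ref{pieces}) is the sum over these $R$ of
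$$
\widetilde T_R(\vec f)=\varphi^{J,0}_h*\big(\eta_R\,T_{a^{k,d}(h\cdot)}(\varphi^{J,1}_h*f_1,\ldots,\varphi^{J,m}_h*f_m)\big).
$$
The support conditions show that $\widetilde T_R$ satisfies (A1).

Put $u_0=\eta_R\,(\varphi^{J,0}_h*f_0)$ and $u_j=\chi_R\,(\varphi^{J,j}_h*f_j)$ for $j\ge1$. By the Cauchy--Schwarz inequality in one of the variables indexed by $J$,
$$
\Big|\int\widetilde T_R(\vec f)f_0\Big|=\Big|\int a^{k,d}(h\xi)\prod_{j=0}^m\hat u_j(\xi_j)\,d\xi\Big|\lesssim2^{-ds}\prod_{j\in J}\|u_j\|_2\prod_{j\notin J}\|\hat u_j\|_1 .
$$
Let $\psi=\varphi-2^{-n}\varphi(\cdot/2)$ and $\Psi=\{\Delta\varphi\}\cup\{\partial^\alpha\psi:|\alpha|\le n\}$. For $j\in J$ we have $\|u_j\|_2\lesssim h^{n/2}Y_R(f_j)$, and $h^n=2^{-dn}|R|$. For $j\notin J$ write
$$
\varphi_h=\varphi_{\ell(R)}+\sum_{i=1}^d\psi_{2^{-i}\ell(R)} .
$$
To the $i$th resulting piece of $u_j$, $0\le i\le d$, apply the inequality
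$$
\|\hat u\|_1\lesssim\sum_{|\alpha|\le n}\tau^{|\alpha|-n/2}\|\partial^\alpha u\|_2
$$
with $\tau=2^{-i}\ell(R)$. This gives
$$
\|\hat u_j\|_1\lesssim\av{|f_j|}_{3R}+\sum_{i=1}^d\Big(\sum_{q\in\DD_i(R)}S_q(f_j)^2\Big)^{1/2}\lesssim(1+d)^{1/2}X_R(f_j).
$$
Thus $C^{-1}2^{ds}(1+d)^{-m/2}\widetilde T_R$ satisfies (A2). Finally, sum over $|k|\le K$ and group the terms according to $d$, $J$ and the lattice. \qed

The second proposition provides the lower bounds. Say that cubes $Q_0,\ldots,Q_m$ are \emph{close} if they have the same side length and lie in a cube of six times that side length.

\begin{prop}\label{test}
Let $s>0$, let $Q_0,\ldots,Q_m$ be close cubes, and let $u_0,\ldots,u_m$ be positive measurable functions. Suppose that
$$
\|1_{Q_0}T_a(\vec g)\|_{L^p(u_0)}\le K\|a\|_s\prod_{j=1}^m\|g_ju_j^{-\theta_j}\|_{p_j}
$$
for all Schwartz symbols $a$ and all bounded $g_j$ supported in $Q_j$. Then, for all $d\ge0$,
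$$
\prod_{j=0}^m\big\|(\av{u_j}_q^{\theta_j})_{q\in\DD_d(Q_j)}\big\|_{\ell^{t_j}}\lesssim K2^{ds}.
$$
\end{prop}
\emph{Proof:} The hypothesis persists when the $u_j$ are decreased. By monotone convergence we may therefore assume that they are bounded. After a dilation, the cubes of $\DD_d(Q_j)$ have side $1$. Split $\DD_d(Q_j)$ into at most $4^n$ classes of the form
$$
q_{j,\nu}=z_j+4\nu+[0,1)^n,
$$
where $\nu$ runs over a subset of $\mathbb Z^n\cap[0,2^d)^n$. Keep the class with the largest $\ell^{t_j}$ quasi-norm. We have $|z_0-z_j|\lesssim2^d$. Put $U_j(\nu)=\int_{q_{j,\nu}}u_j$ and $\Lambda_j=\|U_j^{\theta_j}\|_{\ell^{t_j}}$. It suffices to bound $\prod_j\Lambda_j$.

Let $\alpha_j\ge0$ be such that $\alpha_j^2$ is the probability vector proportional to $U_j^{\theta_jt_j}$. If $t_j=\infty$, let $\alpha_j^2$ be a point mass at a maximum of $U_j$. Extend $\alpha_j$ by zero to $\mathbb Z^n$. A direct computation gives
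\begin{equation}\label{extremal}
\|\alpha_jU_j^{-\theta_j}\|_{\ell^{p_j}}=\Lambda_j^{-1}\quad(j\ge1),\qquad U_0=\Lambda_0^p\,\alpha_0^{2-p}\ \text{ on }\operatorname{supp}\alpha_0 .
\end{equation}

For signs $\epsilon_j(\nu)$, let $G_j$ be the Fourier series of the sequence $\epsilon_j\alpha_j$, and put $G(\xi)=\prod_{j=0}^mG_j(\xi_j)$ on $\mathbb T^{mn}$. For independent random signs, Khintchine's inequality gives $\mathbb E|G(\xi)|\gtrsim1$ for every $\xi$. Fix signs with $\int|G|\gtrsim1$. Convolve $\overline{\operatorname{sgn}G}$ with a de la Vall\'ee Poussin kernel that reproduces $G$. The result is a trigonometric polynomial $\hat c(\xi)=\sum_\mu c(\mu)e^{-2\pi i\mu\cdot\xi}$ of degree $O(2^d)$, with $\|\hat c\|_\infty\lesssim1$ and $\int\hat c\,G=\int|G|$. Define
$$
Z(\nu)=\sum_{\nu_1,\ldots,\nu_m}c(\nu-\nu_1,\ldots,\nu-\nu_m)\prod_{j=1}^m\epsilon_j(\nu_j)\alpha_j(\nu_j).
$$
Then
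$$
\sum_\nu\alpha_0|Z|\ge\Big|\int\hat c\,G\Big|\gtrsim1,\qquad \|Z\|_{\ell^2}\le\|\hat c\|_\infty\big\||G_1|*\cdots*|G_m|\big\|_{L^2(\mathbb T^n)}\lesssim1 .
$$
So, under the probability $\alpha_0^2$, the variable $|Z|/\alpha_0$ has first moment $\gtrsim1$ and second moment $\lesssim1$. By H\"older's inequality its $p$th moment is $\gtrsim1$. In view of (\ref{extremal}), this says that
\begin{equation}\label{lower}
\sum_\nu U_0(\nu)|Z(\nu)|^p\gtrsim\Lambda_0^p .
\end{equation}

Let $\Theta\in C_c^\infty([-2,2]^n)$ be equal to $1$ on $[-1,1]^n$. Let $a$ be the Fourier transform of the kernel
$$
\sum_\mu c(\mu)\prod_{j=1}^m\Theta(y_j-(z_0-z_j)-4\mu_j).
$$
Then $a$ is the product of $\prod_j\hat\Theta(\xi_j)$ and a function of exponential type $O(2^d)$ that is $O(1)$ on $\mathbb R^{mn}$. Bernstein's inequality gives $\|a\|_k\lesssim_k2^{dk}$ for all integers $k\ge0$. By interpolation, $\|a\|_s\lesssim2^{ds}$. Take
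$$
g_j=\sum_\nu\epsilon_j(\nu)\alpha_j(\nu)U_j(\nu)^{-1}u_j1_{q_{j,\nu}} .
$$
By (\ref{extremal}), $\|g_ju_j^{-\theta_j}\|_{p_j}=\Lambda_j^{-1}$. For $x\in q_{0,\nu}$ and $y_j\in q_{j,\nu_j}$, the kernel at $(x-y_1,\ldots,x-y_m)$ equals $c(\nu-\nu_1,\ldots,\nu-\nu_m)$. Hence $T_a(\vec g)=Z(\nu)$ on $q_{0,\nu}$. The hypothesis and (\ref{lower}) now give $\Lambda_0\lesssim K2^{ds}\prod_{j\ge1}\Lambda_j^{-1}$. \qed

\emph{Proof of Theorem \ref{main}:}

\emph{Definition of $T_a$, and (iii)$\Rightarrow$(ii).} Fix $\kappa$, and let $N_0$ be admissible in Theorem \ref{model}. For fixed $d$, only finitely many of the operators $T_R$ in Proposition \ref{decomp} act on given compactly supported functions. With $\epsilon=\min(1,p)$, that proposition and Theorem \ref{model} give the estimate in (ii) for $T_{a^{(K)}}^{\bb}$, uniformly in $K$, with constant
\begin{equation}\label{series}
C\Big(\sum_{d\ge0}\big[(1+d)^C2^{-ds}(\beta_{d+2,N_0}+2^{dn(m-1)/2}\beta_{0,N_0})\big]^\epsilon\Big)^{1/\epsilon}.
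\end{equation}
Since $s>(m-1)n/2$, this is finite as soon as the condition in (iii) holds for one sufficiently large $N\ge N_0$.

Apply this first with all weights equal to $1$, $p_j=2m$ and $\kappa=0$. Then $\beta_{d,N_0}\approx2^{dn(m-1)/2}$, so the operators $T_{a^{(K)}}$ are uniformly bounded from $L^{2m}\times\cdots\times L^{2m}$ to $L^2$. For Schwartz functions, $T_{a^{(K)}}(\vec f)\to T_a(\vec f)$ in $L^2$ by Plancherel's theorem and dominated convergence. Thus $T_a$ has a bounded extension, of norm $\lesssim\|a\|_s$, and the convergence holds for all $f_j\in L^{2m}$. Consequently $T_{a^{(K)}}^{\bb}(\vec f)\to T_a^{\bb}(\vec f)$ in $L^1_{loc}$ for $f_j\in L_c^\infty$. Fatou's lemma, applied along a subsequence, gives (ii).

\medskip
\emph{(i)$\Leftrightarrow$(ii).} Clearly (ii) implies (i). For the converse, fix $\kappa$ and $j_1,\ldots,j_\kappa$. For each $\vec f$, the map $(a,\bb)\mapsto T_a^{\bb}(\vec f)$ is multilinear and continuous from $\mathcal M^s\times(BMO/\mathbb C)^\kappa$ to $L^1_{loc}$. By Fatou's lemma, the set of $(a,\bb)$ for which the weighted norm of $T_a^{\bb}$ is at most $k$ is closed. By (i) and Baire's theorem, one of these sets contains a ball. Taking differences in each variable gives (ii).

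\medskip
\emph{(ii)$\Rightarrow$(iii).} Proposition \ref{test}, with $Q_j=Q$ and $u_j=\sigma_j$, shows that the case $\kappa=0$ of (ii) implies $\beta_{d,0}\lesssim2^{ds}$. Now fix $N\ge1$; the constants below may depend on it. Call close cubes $Q_0,\ldots,Q_m$ \emph{separated} if for each $j$ there is an $i$ with $3Q_j\cap Q_i=\emptyset$.

\emph{Step 1.} We claim that, for separated cubes and nonempty families $\EE_j\subset\DD_d(Q_j)$,
\begin{equation}\label{sep}
\prod_{j=0}^m\Big(1+\log\frac{2^{dn}}{\#\EE_j}\Big)^NV_j(\EE_j)\lesssim2^{ds}.
\end{equation}
For $g\ge0$ integrable and nonzero on a cube $q$, put
$$
b[g,q]=\log^+\big(M(g1_q)/\av g_q\big).
$$
By the theorem of Coifman and Rochberg \cite{CR}, its BMO norm is bounded by a dimensional constant. It vanishes outside $3q$, and it is at least $\log^+(g/\av g_q)$ almost everywhere on $q$. The weak type $(1,1)$ of $M$ gives $\int b[g,q]\lesssim|q|$. Set
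$$
b_j'=\sum_{q\in\DD_d(Q_j)}b[\sigma_j,q],\qquad b_j''=b[1_{\bigcup\EE_j},Q_j],\qquad b_j=b_j'+b_j''.
$$
A cube of side at most $2^{-d}\ell(Q_j)$ meets the supports of boundedly many terms of $b_j'$. On a larger cube, the mean of $b_j'$ is $O(1)$. Hence $\|b_j\|_{BMO}\lesssim1$. Also $b_j\ge0$, and $b_j$ vanishes outside $3Q_j$.

Let $(y_0,\ldots,y_m)\in Q_0\times\cdots\times Q_m$, where $y_0$ is the output variable. If $3Q_j\cap Q_i=\emptyset$, then
$$
b_j(y_j)=\big(b_j(y_0)-b_j(y_i)\big)-\big(b_j(y_0)-b_j(y_j)\big).
$$
Put $\kappa=2mN$. It follows that, for a Schwartz symbol $a$ and $f_j$ supported in $Q_j$, the function
$$
(1+b_0)^\kappa\,T_a\big((1+b_1)^\kappa f_1,\ldots,(1+b_m)^\kappa f_m\big)
$$
agrees on $Q_0$ with a fixed linear combination of commutators of $T_a$ of order at most $(m+1)\kappa$, applied to $\vec f$. By (ii), the hypothesis of Proposition \ref{test} holds with $K\lesssim1$ and
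$$
u_j=(1+b_j)^{\kappa/\theta_j}\sigma_j\ge(1+b_j')^N(1+b_j'')^{N/\theta_j}\sigma_j .
$$
For $q\in\EE_j$, Lemma \ref{orl}(c) gives
$$
\av{u_j}_q^{\theta_j}\gtrsim\Big(1+\log\frac{2^{dn}}{\#\EE_j}\Big)^N\|\sigma_j\|_{N,q}^{\theta_j}.
$$
This proves (\ref{sep}). In particular, all the norms $\|\sigma_j\|_{N,q}$ are finite.

\emph{Step 2.} We next show that, for separated cubes,
\begin{equation}\label{sep2}
\prod_{j=0}^mV_j(\DD_d(Q_j))\lesssim2^{ds}(1+d)^{-N}.
\end{equation}
Suppose that $t_j=\infty$ for some $j$. Let $\EE_j$ consist of one cube where the maximum is attained, and let the other families be full. Then (\ref{sep}) gives (\ref{sep2}).

Otherwise all $\theta_j>1/2$, and $\sum_j1/t_j=(m-1)/2$. Choose $\delta>0$ with $(m-1)n/2+m\delta<s$, and put
$$
\EE_j=\{q\in\DD_d(Q_j):\|\sigma_j\|_{N,q}>2^{d\delta}\|\sigma_j\|_{N,Q_j}\}.
$$
By Lemma \ref{orl}(b), $\#\EE_j\le2^{d(n-\delta)}$. Split each $V_j(\DD_d(Q_j))$ into the contributions of $\EE_j$ and of its complement, and expand the product. By (\ref{sep}), each term that involves at least one $\EE_j$ is $O(2^{ds}(1+d)^{-N})$. The remaining term is at most
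$$
2^{d((m-1)n/2+m\delta)}\prod_{j=0}^m\|\sigma_j\|_{N,Q_j}^{\theta_j}.
$$
The last product is $O(1)$ by (\ref{sep}) with $d=0$. This proves (\ref{sep2}).

\emph{Step 3.} It remains to remove the separation. Fix $Q$ and $d$. Let $\pi_j$ be the probability vector on $\DD_d(Q)$ proportional to $\|\sigma_j\|_{N,q}^{\theta_jt_j}$, or a point mass at a maximum if $t_j=\infty$. Then
$$
d\mu_j=\sum_{q\in\DD_d(Q)}\frac{\pi_j(q)}{|q|}\,\Phi_N\Big(\frac{\sigma_j}{\|\sigma_j\|_{N,q}}\Big)1_q\,dx
$$
is an absolutely continuous probability measure on $Q$, with $\mu_j(q)=\pi_j(q)$.

Index the cubes of $\DD_i(Q)$ by points of $\mathbb Z^n$. Let $\mathcal W_i$ be the set of tuples $(Q_0,\ldots,Q_m)$ in $\DD_i(Q)$ whose indices form a set of $\ell^\infty$-diameter $3$, $4$ or $5$. These tuples are separated, and each cube occurs in boundedly many of them. Every point of $Q^{m+1}$ off the diagonal lies in $Q_0\times\cdots\times Q_m$ for a tuple in some $\mathcal W_i$, $i\ge2$: take the first generation at which the diameter is at least $3$. Since $\sum_{i\ge2}i^{-2}<1$, there is an $i$ with
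$$
\sum_{\mathcal W_i}\prod_j\mu_j(Q_j)\ge i^{-2}.
$$
On the other hand, H\"older's inequality gives $\sum_{\mathcal W_i}\prod_j\mu_j(Q_j)^{1/(m+1)}\lesssim1$. Hence some tuple in $\mathcal W_i$ has $\prod_j\mu_j(Q_j)\gtrsim i^{-2(m+1)/m}$. For this tuple,
$$
\mu_j(Q_j)\gtrsim i^{-4}\qquad(0\le j\le m).
$$

If $i\le d$, then $V_j(\DD_d(Q))\lesssim i^{4/t_j}V_j(\DD_{d-i}(Q_j))$. By (\ref{sep2}),
$$
\prod_jV_j(\DD_d(Q))\lesssim i^C2^{(d-i)s}(1+d-i)^{-N}\lesssim2^{ds}(1+d)^{-N}.
$$

If $i>d$, let $q_j\in\DD_d(Q)$ contain $Q_j$. Then $\pi_j(q_j)\gtrsim i^{-4}$, and
$$
\av{\Phi_N(\sigma_j/\|\sigma_j\|_{N,q_j})}_{Q_j}\gtrsim2^{(i-d)n}i^{-4}.
$$
Since $\Phi_N(xt)\lesssim\max(x,x^2)\Phi_N(t)$, we deduce that $\|\sigma_j\|_{N,Q_j}\gtrsim2^{(i-d)/2}i^{-4}\|\sigma_j\|_{N,q_j}$. Using (\ref{sep2}) with $d=0$, we obtain
$$
\prod_jV_j(\DD_d(Q))\lesssim i^C\prod_j\|\sigma_j\|_{N,q_j}^{\theta_j}\lesssim i^{C'}2^{-(i-d)m/2}\lesssim(1+d)^{C'}.
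$$
This is again $O(2^{ds}(1+d)^{-N})$. Hence (iii) holds, and the theorem is proved. \qed

For $v=v_{\vec w}$ the bumps disappear. The last assertion of the following corollary, with $m=2$ and $r=2n/s$, contains \cite[Theorem 4.2]{BD}.

\begin{cor}\label{one}
Let $v=v_{\vec w}$ and $s>(m-1)n/2$. The statements of Theorem \ref{main} hold if and only if $\beta_{d,0}=O(2^{ds}(1+d)^{-N})$ for every $N$. In particular, they hold if $1\le r<\min(2,p_1,\ldots,p_m)$, $\vec w\in A_{\vec P/r}$ and $s\ge mn/r$.
\end{cor}
\emph{Proof:} The first assertion follows from Remark \ref{AP}. By the same remark, $\vec w\in A_{\vec P/r}$ implies $\vec w\in A_{\vec P/r_1}$ for some $r<r_1<\min(2,p_1,\ldots,p_m)$. Put $\eta_0=1/p$ and $\eta_j=1/r_1-1/p_j$ for $j\ge1$. Then $1/t_j\le\eta_j\le\theta_j$ and $\sum_j\eta_j=m/r_1$. The $A_{\vec P/r_1}$ condition says that $\prod_{j=0}^m\av{\sigma_j^{\theta_j/\eta_j}}_Q^{\eta_j}$ is bounded. By Jensen's inequality,
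$$
\big\|(\av{\sigma_j}_q^{\theta_j})_q\big\|_{\ell^{t_j}}\le\Big(\sum_{q\in\DD_d(Q)}\av{\sigma_j^{\theta_j/\eta_j}}_q\Big)^{\eta_j}=2^{dn\eta_j}\av{\sigma_j^{\theta_j/\eta_j}}_Q^{\eta_j}.
$$
Thus $\beta_{d,0}\lesssim2^{dmn/r_1}$, and $mn/r_1<s$. \qed

The next corollary gives two further applications. In the second one the functions $u_j$ are arbitrary, so $v$ need not be doubling.

\begin{cor}\label{ex}
Let $s>(m-1)n/2$.
\begin{enumerate}[(a)]
\item Let $1\le k\le n$, $x'=(x_1,\ldots,x_k)$, $w_j=|x'|^{\alpha_jp_j}$ and $v=v_{\vec w}$. Put $\alpha_0=-\sum_{j\ge1}\alpha_j$, and assume that $\alpha_j<k\theta_j$ for $0\le j\le m$. The statements of Theorem \ref{main} hold if and only if
$$
s>s_*=\sum_{j=0}^m\Big(\frac{n-k}{t_j}+\max\Big\{\alpha_j,\frac k{t_j}\Big\}\Big).
$$
\item Let $r>1$, and let $u_j>0$ be functions with $w_j=M(u_j^r)^{1/r}<\infty$ almost everywhere. Put $v=\prod_ju_j^{p/p_j}$. The statements of Theorem \ref{main} hold if
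$$
\frac sn>\max\Big\{\frac1{rp},\frac1p-\frac12\Big\}+\sum_{j=1}^m\Big(\frac12-\frac1{p_j}\Big)_+ .
$$
\end{enumerate}
\end{cor}
\emph{Proof:} (a) We have $\sigma_j^{\theta_j}=|x'|^{-\alpha_j}$ and $\sum_{j=0}^m\alpha_j=0$. By homogeneity we may assume that the cubes $q\in\DD_d(Q)$ have side $1$. Then $\av{\sigma_j}_q^{\theta_j}\approx(1+\operatorname{dist}(q,\{x'=0\}))^{-\alpha_j}$.

If $Q$ is farther than $2^d$ from $\{x'=0\}$, the product defining $\beta_{d,0}$ is comparable to $2^{dn\sum_j1/t_j}\le2^{ds_*}$. Otherwise its $j$th factor is at most
$$
C(1+d)^{1/t_j}\,2^{d[(n-k)/t_j+(k/t_j-\alpha_j)_+]}.
$$
When $Q$ is centered at the origin, this bound is attained up to the power of $1+d$. Therefore $2^{ds_*}\lesssim\beta_{d,0}\lesssim(1+d)^C2^{ds_*}$, and Corollary \ref{one} applies.

(b) For $j\ge1$ we have $\sigma_j^{\theta_j}\le\av{u_j^r}_Q^{-1/(rp_j)}$ on $Q$, so
$$
V_j(\DD_d(Q))\lesssim2^{dn/t_j}\av{u_j^r}_Q^{-1/(rp_j)}.
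$$
Since $\|v\|_{N,q}\lesssim\av{v^r}_q^{1/r}$, we also have
$$
V_0(\DD_d(Q))\lesssim2^{dn\max\{1/t_0,\,1/(rp)\}}\av{v^r}_Q^{1/(rp)}.
$$
H\"older's inequality gives $\av{v^r}_Q^{1/p}\le\prod_j\av{u_j^r}_Q^{1/p_j}$, and (iii) follows. \qed

\begin{rem}\label{limits}
{\rm (a) For $s<(m-1)n/2$ there are no admissible weights. Indeed, let $Q$ shrink to a common Lebesgue point of the $\sigma_j$. This gives $\beta_{d,0}\ge c\,2^{dn\sum_j1/t_j}\ge c\,2^{dn(m-1)/2}$, with $c>0$ independent of $d$. By Proposition \ref{test}, the estimate in (ii) then fails for $\kappa=0$, even for Schwartz symbols. We have not treated the single value $s=(m-1)n/2$.

(b) The commutators cannot be omitted from (i). Let $m=1$, $p=2$ and $v=w_1=|x|^{2s}$, where $s$ is an integer with $0<s<n/2$. By Leibniz' rule and Hardy's inequality, multiplication by any $a\in\mathcal M^s$ is bounded on $\dot H^s$. So every $T_a$ is bounded on $L^2(|x|^{2s})$. But here $s_*=s$, and Corollary \ref{ex}(a) shows that some iterated commutator is unbounded. We do not have an exact characterization for the operators $T_a$ alone.}
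\end{rem}

\end{document}
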